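\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of Universal Superconcentration\\ in the Sherrington-Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Lam proved that the free energy of the Sherrington-Kirkpatrick model with $N$ spins has variance $o(N)$ for every centered disorder with a finite third moment, at a rate that depends on a Gaussian representation of the disorder. We give a short, self-contained proof that uses no Gaussian variables and no interpolation. The main step applies the Efron-Stein inequality to the couplings at a single spin, which bounds a norm of the correlation matrix in terms of itself. The argument gives the rate $N/\log N$ for all such disorders, and it gives $o(N)$ under a second moment alone.
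\end{abstract}

\section{Introduction and main results}

Let $h$ be a random variable with $\e h=0$ and $\e h^2=1$, and let $\bh=(h_{ij})_{1\le i,j\le N}$ be an array of independent copies of $h$. The free energy of the Sherrington-Kirkpatrick (SK) model with disorder $h$ at inverse temperature $\beta>0$ is
\[
F_N(\beta)=\log\sum_{\sigma\in\{-1,1\}^N}\exp\Bigl(\frac{\beta}{\sqrt N}\sum_{i,j=1}^N h_{ij}\sigma_i\sigma_j\Bigr).
\]
The Efron-Stein inequality bounds its variance by $\beta^2N$. One speaks of \emph{superconcentration} when the variance is in fact $o(N)$.

For Gaussian disorder, Chatterjee \cite{Cha09,Cha14} proved the bound $O(N/\log N)$ at every temperature. Eldan \cite{Eld} found another route to superconcentration, for mixed $p$-spin models, which relies on the Parisi formula. Much more is now known in the Gaussian case. The variance is bounded at high temperature \cite{ALR} and is $\frac16\log N+O(1)$ at criticality \cite{DH}. At low temperature, Aronow and Lopatto \cite{AL} place it between the orders $N^{4/15}$ and $N^{7/15}$, and the preprint \cite{OAI} announces the order $N^{1/3}$.

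General disorder was treated by Chen and Lam \cite{CL}. They write $h=f(g)$ with $g$ standard normal and prove two bounds, with constants $c,K>0$ depending only on $\beta$. Their main result \cite[Theorem 1]{CL} states that if $f$ is nondecreasing and $\e|h|^3<\infty$, then
\begin{equation}\label{CL1}
\Var(F_N(\beta))\le K\bigl(\e|h|^3+1\bigr)N\Bigl(1-w\bigl((\log N)^{-c/\log N}\bigr)+\frac1{\log N}\Bigr).
\end{equation}
Here $w(s)=\e f(g_1)f(g_2)$ for jointly Gaussian standard normals $g_1,g_2$ with correlation $s$. Their second result \cite[Theorem 2]{CL} states that if $f$ is absolutely continuous and $\e|f'(g)|^3<\infty$, then
\begin{equation}\label{CL2}
\Var(F_N(\beta))\le K\bigl(1+(\e|f'(g)|^3)^2\bigr)\frac N{\log N}.
\end{equation}

We prove the following stronger statements. The assumptions $\e h=0$ and $\e h^2=1$ are in force throughout.

\begin{theorem}\label{thm1}
There is a constant $K$ depending only on $\beta$ such that, if $\e|h|^3<\infty$, then
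\[
\Var(F_N(\beta))\le K\,\e|h|^3\,\frac{N}{\log N},\qquad\forall N\ge2.
\]
\end{theorem}

Since $w\le1$ by the Cauchy-Schwarz inequality, Theorem \ref{thm1} implies \eqref{CL1} for any $c>0$.\footnote{For $N=2$ the argument of $w$ in \eqref{CL1} exceeds $1$ and should be read as $1$.} It also yields the next theorem, which implies \eqref{CL2} because $x\le 1+x^2$.

\begin{theorem}\label{thm2}
If $h=f(g)$ with $f$ absolutely continuous and $\e|f'(g)|^3<\infty$, then, with $K$ as above,
\[
\Var(F_N(\beta))\le 7K\,\e|f'(g)|^3\,\frac{N}{\log N},\qquad\forall N\ge2.
\]
\end{theorem}

The same proof shows that the third moment is not needed.

\begin{theorem}\label{thm3}
For every $h$ with $\e h=0$ and $\e h^2=1$, we have $\Var(F_N(\beta))=o(N)$. If $\e|h|^{2+\varepsilon}<\infty$ for some $\varepsilon>0$, then $\Var(F_N(\beta))=O(N/\log N)$.
\end{theorem}

\begin{example}
For a two-point distribution, such as uniform signs, the rate derived from \eqref{CL1} in \cite{CL} is $N\sqrt{\log\log N/\log N}$. Theorem \ref{thm1} gives $N/\log N$.
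\end{example}

\noindent{\bf Proof Sketch.} Reveal each coupling independently with a small fixed probability $t$, and average over the others. It suffices to show that the averaged free energy has variance $O(N^{1/2})$; an orthogonal expansion then gives $O(N/\log N)$ for the free energy itself. By a Poincar\'e-type inequality, the variance of the averaged free energy is controlled by the mean squared Frobenius norm $\Lambda$ of the averaged correlation matrix, with entries obtained from $m_{ij}=\la\sigma_i\sigma_j\ra$.

To bound $\Lambda$, we apply the same inequality to $m_{ik}$, using only the couplings at the spin $k$. The function $m_{ik}$ is odd in these couplings, so its mean over them is small. Its derivatives in them are proportional to $m_{ij}-m_{ik}m_{jk}$, and these numbers form a positive semidefinite matrix dominated by $(m_{ij})$. The outcome is $\Lambda\le 2t\beta^2\Lambda+O(N^{3/2})$, which closes when $t$ is small.

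\medskip

\noindent{\bf Relation to Earlier Arguments.} The plan of first treating weakly correlated disorders and then extrapolating is Chatterjee's \cite{Cha09}, and \cite{CL} follows it too. Lemma \ref{lem:spec} is the product-space form of the extrapolation. It is the usual splitting by degree from the theory of noise sensitivity \cite{BKS}, applied to the Hoeffding decomposition \cite{Hoe,ES}. Exchanging couplings one at a time is Lindeberg's method, used for the SK model in \cite{Cha05}. Spin-flip symmetry is combined with orthogonal expansions in \cite{Cha23,CKS} to prove chaos in short-range and diluted models. Singling out one spin to obtain a self-bounding inequality is in the spirit of the high-temperature cavity method \cite{Tal}; see also \cite{ABSY}, where correlations are studied as functions of one row of couplings.

The new step is Lemma \ref{lem:main}. It replaces the coupled free energy of \cite{CL}, the two interpolations applied to it, and the exponential moment bound for the Gaussian overlap. Because we work with $h$ directly, we also need no representation $h=f(g)$, no Bernstein theorem, and no smoothing of the disorder.

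\section{Proof of Theorem \ref{thm1}}

Fix $N\ge2$ and set
\[
I=\{1,\dots,N\}^2,\qquad b=\frac{\beta}{\sqrt N},\qquad \delta=b+\e\bigl[h^2\min(1,b|h|)\bigr].
\]
All error terms will be expressed through $\delta$. The third moment is used only at the very end, to bound $\delta$.

\subsection{Auxiliary lemmas}

We begin with two consequences of Taylor's formula.

\begin{lemma}\label{lem:taylor}
Let $u\in C^2(\R)$ satisfy $|u'|\le b$ and $|u''|\le 2b^2$. Then
\begin{equation}\label{eq:var1}
\Var(u(h))\le\bigl(\e u'(h)\bigr)^2+4b^2\delta.
\end{equation}
If moreover $u\in C^3(\R)$ and $|u'''|\le4b^3$, then
\begin{equation}\label{eq:flip}
|\e u(h)-\e u(-h)|\le 2b^2\delta.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\e u'(h)$. We have $|u'(y)-u'(0)|\le2b\min(1,b|y|)$, and hence $|a-u'(0)|\le2b^2\e|h|\le 2b^2$. So for $|y|\le|x|$,
\[
u'(y)^2\le a^2+2b|u'(y)-a|\le a^2+4b^2\bigl(b+\min(1,b|x|)\bigr).
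\]
By the mean value theorem, $(u(x)-u(0))^2$ is at most $x^2$ times the right-hand side. Since $\Var(u(h))\le\e(u(h)-u(0))^2$, this proves \eqref{eq:var1}. Next, Taylor expansions to first and to second order give
\[
|u(x)-u(-x)-2u'(0)x|\le\min\bigl(2b^2x^2,\tfrac43b^3|x|^3\bigr)\le2b^2x^2\min(1,b|x|).
\]
Setting $x=h$ and using $\e h=0$ proves \eqref{eq:flip}.
\end{proof}

Call $G:\R^I\to\R$ \emph{regular} if it is $C^2$ in each coordinate, with $|\partial_eG|\le b$ and $|\partial_e^2G|\le2b^2$ for all $e\in I$. We identify $G$ with the square-integrable random variable $G(\bh)$. For $T\subseteq I$, let $\e_T$ denote expectation over $(h_e)_{e\in T}$ only, and write $\e_e=\e_{\{e\}}$.

Fix $t\in(0,1)$. Let $S\subseteq I$ be a random set, independent of $\bh$, that contains each index independently with probability $t$. Define
\[
G^S=\e_{I\setminus S}\,G,\qquad \|G\|_t^2=\e\bigl[(G^S)^2\bigr],
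\]
where the last expectation is over both $S$ and $\bh$.

The operators $\e_e$ are commuting orthogonal projections in $L^2$. Thus $G$ is the sum of the mutually orthogonal terms
\[
G_A=\prod_{e\in A}(\mathrm{Id}-\e_e)\prod_{e\notin A}\e_e\;G,\qquad A\subseteq I,
\]
and
\begin{equation}\label{eq:hoeff}
\e_TG=\sum_{A\cap T=\emptyset}G_A,\qquad G-\e_eG=\sum_{A\ni e}G_A,\qquad \|G\|_t^2=\sum_At^{|A|}\,\e G_A^2.
\end{equation}
Every $A$ either misses $T$ or contains some $e\in T$, so \eqref{eq:hoeff} gives the Efron-Stein inequality in the form
\begin{equation}\label{eq:ES}
\e G^2\le\e(\e_TG)^2+\sum_{e\in T}\e(G-\e_eG)^2.
\end{equation}

The next lemma reduces the variance to the norm $\|\cdot\|_t$, and the one after it is a Poincar\'e inequality for this norm.

\begin{lemma}\label{lem:spec}
For every regular $G$ and every $r>0$,
\[
\Var(G)\le t^{-r}\|G-\e G\|_t^2+\frac{\beta^2N}{r}.
\]
\end{lemma}

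\begin{proof}
Since $G$ is $b$-Lipschitz in each coordinate and $\e h^2=1$,
\[
\sum_A|A|\,\e G_A^2=\sum_{e\in I}\e(G-\e_eG)^2\le N^2b^2=\beta^2N.
\]
Now multiply the inequality $1\le t^{|A|-r}+|A|/r$ by $\e G_A^2$ and sum over $A\ne\emptyset$.
\end{proof}

\begin{lemma}\label{lem:poin}
For every regular $G$ and every $T\subseteq I$,
\[
\|G\|_t^2\le\e(\e_TG)^2+t\sum_{e\in T}\|\partial_eG\|_t^2+4b^2\delta|T|.
\]
\end{lemma}

\begin{proof}
Fix $S$ and apply \eqref{eq:ES} to $G^S$. By Jensen's inequality, $\e(\e_TG^S)^2\le\e(\e_TG)^2$. If $e\notin S$, then $G^S-\e_eG^S=0$. If $e\in S$, differentiating under the expectation shows that $G^S$ is regular and that $\e_e\partial_e(G^S)=(\partial_eG)^{S\setminus\{e\}}$. Hence \eqref{eq:var1}, applied in the coordinate $e$, gives
\[
\e_e(G^S-\e_eG^S)^2\le\mathbf 1_{\{e\in S\}}\bigl((\partial_eG)^{S\setminus\{e\}}\bigr)^2+4b^2\delta.
\]
Now average over $\bh$ and $S$. The event $\{e\in S\}$ has probability $t$ and is independent of $(S\setminus\{e\},\bh)$. Also $(\partial_eG)^{S\setminus\{e\}}=\e_e(\partial_eG)^S$, so its second moment is at most $\|\partial_eG\|_t^2$ by Jensen's inequality. Summing over $e\in T$ finishes the proof.
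\end{proof}

\subsection{Main estimate}

Regard $F=F_N(\beta)$ as a function of the couplings, and let $\la\cdot\ra$ be the corresponding Gibbs average. For $e=(i,j)$, write $\sigma_e=\sigma_i\sigma_j$ and $m_e=m_{ij}=\la\sigma_i\sigma_j\ra$. Then
\[
\partial_eF=bm_e,\qquad \partial_e^2F=b^2(1-m_e^2),
\]
so $F$ is regular. If $u$ denotes any $m_{ik}$ as a function of the coordinate $e$, differentiating and using $\sigma_e^2=1$ gives
\begin{equation}\label{eq:deriv}
u'=b\bigl(\la\sigma_i\sigma_k\sigma_e\ra-um_e\bigr),\qquad u''=-2bm_eu',\qquad u'''=b^2(6m_e^2-2)u'.
\end{equation}
The covariance of two signs lies in $[-1,1]$, so $|u'|\le b$, $|u''|\le2b^2$ and $|u'''|\le4b^3$. Thus $m_{ik}$ is regular and \eqref{eq:flip} applies to it in each coordinate.

From now on we take
\[
t=\frac1{2+4\beta^2},\qquad\text{so that}\qquad t\beta^2\le\frac14.
\]

\begin{lemma}\label{lem:main}
We have $\Lambda:=\sum_{i,j=1}^N\|m_{ij}\|_t^2\le2N+20\beta^2\delta N^2$.
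\end{lemma}

\begin{proof}
Fix $k$ and let $T=\{(j,k),(k,j):j\ne k\}$, so that $|T|\le2N$. We shall apply Lemma \ref{lem:poin} to $m_{ik}$ for each $i\ne k$.

The substitution $\sigma_k\to-\sigma_k$ shows that negating all the couplings in $T$ turns $m_{ik}$ into $-m_{ik}$. Negate them one at a time. By \eqref{eq:flip}, each step changes the $\e_T$-expectation by at most $2b^2\delta$. Therefore $2|\e_Tm_{ik}|\le 2b^2\delta|T|\le4\beta^2\delta$. As $|m_{ik}|\le1$, it follows that $(\e_Tm_{ik})^2\le2\beta^2\delta$.

By \eqref{eq:deriv}, the derivative of $m_{ik}$ in either of the coordinates $(j,k)$ and $(k,j)$ equals $bC_{ij}$, where
\[
C_{ij}=m_{ij}-m_{ik}m_{jk},\qquad 1\le i,j\le N.
\]
Since $4b^2\delta|T|\le8\beta^2\delta$, Lemma \ref{lem:poin} gives
\begin{equation}\label{eq:row}
\|m_{ik}\|_t^2\le10\beta^2\delta+2tb^2\sum_{j=1}^N\|C_{ij}\|_t^2,\qquad i\ne k.
\end{equation}

Let $M=(m_{ij})$. The matrix $C$ is the Gibbs covariance matrix of the vector $(\sigma_i\sigma_k)_{i\le N}$, and $M-C=(m_{ik}m_{jk})_{i,j}$. So both $C$ and $M-C$ are positive semidefinite, and so are their entrywise averages $C^S$ and $M^S-C^S$. A product of two positive semidefinite matrices has nonnegative trace, whence
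\[
\sum_{i,j}(m_{ij}^S)^2-\sum_{i,j}(C_{ij}^S)^2=\tr\bigl[(M^S-C^S)(M^S+C^S)\bigr]\ge0.
\]
Taking expectations gives $\sum_{i,j}\|C_{ij}\|_t^2\le\Lambda$. Summing \eqref{eq:row} over $i\neq k$ and adding $\|m_{kk}\|_t^2=1$, we obtain
\[
\sum_{i=1}^N\|m_{ik}\|_t^2\le1+10\beta^2\delta N+2tb^2\Lambda.
\]
Finally, sum over $k$ and use $2tb^2N=2t\beta^2\le1/2$ to get $\Lambda\le N+10\beta^2\delta N^2+\Lambda/2$.
\end{proof}

\begin{remark}
The quantity $\Lambda/N^2$ is the mean squared overlap of Gibbs samples from two systems that share the couplings in $S$ and are otherwise independent. Lemma \ref{lem:main} is thus a statement of disorder chaos.
\end{remark}

\subsection{Proof of Theorem \ref{thm1}}

Apply Lemma \ref{lem:poin} to $G=F-\e F$ with $T=I$. Since $\partial_eF=bm_e$ and $tb^2\le1/(4N)$, Lemma \ref{lem:main} gives
\[
\|F-\e F\|_t^2\le tb^2\Lambda+4\beta^2\delta N\le1+9\beta^2\delta N.
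\]
Given $L>1$, choose $r$ in Lemma \ref{lem:spec} so that $t^{-r}=L$. With $\kappa=\beta^2\log(2+4\beta^2)$, this yields
\begin{equation}\label{eq:final}
\Var(F_N(\beta))\le\frac{\kappa N}{\log L}+L\bigl(1+9\beta^2\delta N\bigr),\qquad\forall L>1.
\end{equation}
Because $\e|h|^3\ge1$, we have $\delta\le2\beta N^{-1/2}\e|h|^3$. Taking $L=N^{1/4}$ and using $\log N\le4N^{1/4}$,
\[
\Var(F_N(\beta))\le\frac{4\kappa N}{\log N}+N^{1/4}+18\beta^3N^{3/4}\e|h|^3\le\bigl(4\kappa+4+72\beta^3\bigr)\e|h|^3\frac N{\log N}.
\]
This proves Theorem \ref{thm1}.\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1}, it suffices to check that $\e|h|^3\le7\,\e|f'(g)|^3$. This is the Gaussian Poincar\'e inequality in $L^3$, which \cite{CL} also uses. We recall its proof, due to Maurey and Pisier \cite{Pis}.

Let $\tilde g$ be an independent copy of $g$ and put $g_\theta=g\sin\theta+\tilde g\cos\theta$. For each $\theta$, the variable $g_\theta$ and its derivative $\dot g_\theta$ in $\theta$ are independent standard normals. Almost surely the path $\theta\mapsto g_\theta$ is smooth and piecewise strictly monotone, so
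\[
f(g)-f(\tilde g)=\int_0^{\pi/2}f'(g_\theta)\,\dot g_\theta\,d\theta.
\]
Since $\e f(\tilde g)=0$, the inequalities of Jensen and Minkowski give
\[
\|h\|_{L^3}\le\|f(g)-f(\tilde g)\|_{L^3}\le\frac\pi2\,\|g\|_{L^3}\|f'(g)\|_{L^3}.
\]
It remains to note that $(\pi/2)^3\,\e|g|^3=(\pi/2)^3\sqrt{8/\pi}<7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The proof of \eqref{eq:final} used only $\e h=0$ and $\e h^2=1$. By dominated convergence, $\delta\to0$ as $N\to\infty$. Hence
\[
\limsup_{N\to\infty}\frac{\Var(F_N(\beta))}{N}\le\frac{\kappa}{\log L}
\]
for every $L>1$, and letting $L\to\infty$ proves the first claim. For the second, we may assume $\varepsilon\le1$. Then $\delta\le b+b^\varepsilon\e|h|^{2+\varepsilon}=O(N^{-\varepsilon/2})$, and we take $L=N^{\varepsilon/4}$ in \eqref{eq:final}.
\end{proof}

\end{document}
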